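# Nonuniversal Thermal Rounding of the Depinning Transition of Domain Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the thermal rounding of depinning for an elastic interface with Langevin dynamics in a random medium, in any dimension. Thermal noise is at most as effective as an extra force of order $[T\ln(1/T)]^{2/3}$ in a smooth pinning potential, and it acts as a force of order $[T\ln(1/T)]^{1/2}$ in a scalloped one. Given only the zero-temperature critical behavior, with velocity exponent $\beta$, the rounding exponent obeys $\psi\ge 2\beta/3$ in the first case. In the second, the velocity is $\{f-f_c+[T\ln(1/T)]^{1/2}\}^\beta$ up to constant factors, for drive durations up to a stretched exponential of $1/T$. The ratio $\psi/\beta$ is therefore not universal, and the usual scaling form fails by a logarithm.

---

Magnetic domain walls, crack fronts and charge density waves all remain pinned by disorder until the driving force $f$ exceeds a threshold $f_c$ [1]. At zero temperature they then slide with a velocity $v\sim\Delta^\beta$, where $\Delta=f-f_c$. Thermal noise rounds this singularity. The analogy with equilibrium critical points suggests [2]

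$$v\sim T^{\psi}\,g(\Delta^\beta T^{-\psi}),\qquad g(0)=1. \tag{1}$$

Diaz Pardo *et al.* [3] collapsed the wall velocities of three ultrathin ferromagnets with Eq. (1), using $\beta=0.25$ and the simulated value $\psi=0.15$ [4]. They concluded that $\psi$ and $g$ are universal, and fitted $g(x)=[1+(x/x_0)^n]^{1/n}$.

The theoretical status of Eq. (1) has remained unsettled. Middleton [5] argued that $\psi=\beta/\alpha$, where local barriers vanish with an exponent $\alpha$ that depends on the shape of the potential. A different relation was proposed in Ref. [6]. Purrello *et al.* [7] found logarithmic corrections in a hopping model, through simulations and heuristic arguments. Kolton and Jagla [8] found them for a washboard potential and suggested that they survive in a random one. For the yielding of amorphous solids, both a logarithmically corrected shift of the threshold [9] and the pure form (1) [10] have been advocated. More recent work concerns the length scales of activated motion below threshold [11]. To our knowledge, none of the proposed rounding laws has been proved for a disordered interface in finite dimension.

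Here we compare the noisy interface, path by path, with a noiseless one driven by a slightly larger force. The resulting inequalities use no scaling hypothesis. Combined with the zero-temperature critical behavior, they establish Middleton's relation and its logarithmic correction for a scalloped potential, and one half of that relation for a general smooth potential.

The model is the quenched Edwards–Wilkinson equation on the infinite lattice $\mathbb Z^d$,

$$du_i=[\nabla^2u_i+f+F_i(u_i)]\,dt+\sqrt{2T}\,dB_i,\qquad u_i(0)=0. \tag{2}$$

A wall in a film has $d=1$. The $B_i$ are independent Brownian motions, and the pinning forces $F_i$ are independent and identically distributed. We consider two kinds of disorder, both beginning at $u=0$.

*Smooth disorder* ($\alpha=3/2$). Here $F_i$ is any stationary random function with $F_i$ and $F_i''$ uniformly bounded, whose portions more than a unit distance apart are independent. The origin of $f$ is chosen so that $F_i\le0$. We multiply $F_i$ by a smooth step that increases from 0 at $u\le0$ to 1 at $u\ge1$, and let $M$ bound the resulting $|F_i''|$.

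*Scalloped disorder* [12] ($\alpha=2$). The potential consists of parabolas joined at cusps, with $F_i(u)=-k[u-N_i(u)]$. The cusps are those points of a unit Poisson process that have no other point within a unit distance behind them. $N_i(u)$ is the last cusp in $(0,u]$, or 0 if there is none.

The force $f$ ranges over a compact subset of $(0,\infty)$, and $T$ is small. Positive constants $c,C$ do not depend on $f$, $T$ or time. We use the maximum norm on $\mathbb Z^d$, write $x_\pm=\max(\pm x,0)$, and consider solutions growing at most polynomially in $i$.

The $T=0$ solution is denoted by $w$. With cusps, it is the increasing limit of the solutions in which only finitely many sites carry cusps. It moves forward [13], satisfies $0\le w\le ft$, and depends only on the disorder it has swept.

As in the experiments, the velocity is the mean displacement divided by the duration of the drive:

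$$v_t=X(t;f,T)/t,\qquad X(t;f,T)=\langle u_0(t)\rangle .$$

The force scale of the problem turns out to be

$$\delta_T=[T\ln(1/T)]^{1/\alpha}.$$

We prove two unconditional inequalities. For both kinds of disorder and every $K\ge1$, there is a constant $C_K$ such that

$$X(t;f,T)\le X(7t;f+C_K\delta_T,0)+C_K,\qquad 1\le t\le T^{-K}. \tag{3}$$

For scalloped disorder there is an $\epsilon>0$, depending only on $d$, such that

$$X(t;f,T)\ge X(t/4;f+c\delta_T,0)-1/T,\qquad t\le \exp(T^{-\epsilon}). \tag{4}$$

To convert these into exponents we assume that the $T=0$ transition is critical. Precisely, we assume that for some $f_c,\beta,\Delta_0>0$ and $0<\gamma<1$,

$$c\Delta^\beta t-Ct^{1-\gamma}\le X(t;f,0)\le C(\Delta^\beta t+t^{1-\gamma}),\qquad \langle|\nabla w(t)|^2\rangle\le Ct^{1-\gamma}, \tag{5}$$

whenever $0<\Delta\le\Delta_0$ and $t\ge1$. This is a weak form of the standard dynamic scaling from a flat start. For a line, simulations give $\beta=0.245(6)$ and roughness and dynamic exponents $\zeta=1.250(5)$ and $z=1.433(7)$ [14]. The transient displacement then grows as $t^{\zeta/z}\approx t^{0.87}$, and the squared slope as $t^{2(\zeta-1)/z}\approx t^{0.35}$. Nothing is assumed about $T>0$.

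Let $K=(1+\beta)/\gamma$ and $0\le\Delta\le\Delta_0/2$. Under Eq. (5) we show that, for both kinds of disorder,

$$v_t\le C(\Delta+\delta_T)^\beta\qquad\text{for all } t\ge T^{-K}. \tag{6}$$

This includes the limit $t\to\infty$. For scalloped disorder we also show that

$$v_t\ge c(\Delta+\delta_T)^\beta\qquad\text{for } T^{-K}\le t\le\exp(T^{-\epsilon}). \tag{7}$$

We begin with Eq. (3), which we prove in a stronger form. Let $w$ be driven by $f+\delta$, with $\delta=C_K\delta_T$. We construct a field $e_i\ge0$ such that

$$u_i(s)\le w_i(7t)+e_i\quad(s\le t),\qquad \langle e_i^2\rangle\le C. \tag{8}$$

The field $e$ is a translation-covariant function of the noise up to time $t$ and of the disorder swept by $w$ up to time $7t$. Equation (8) will hold for every process $u$ with this noise that starts at or below 0 and whose drift is at most that of Eq. (2).

Two elementary estimates reduce the problem to a finite box. The first uses the Gaussian field

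$$d\xi=(\nabla^2-k)\xi\,ds+\sqrt{2T}\,dB,\qquad \xi(0)=0, \tag{9}$$

with $k=1$ in the smooth case. Its variance is at most $T/k$. Since $F_i(u)\le ku_-$, the difference $y=u-\xi$ obeys $\dot y\le\nabla^2y+f+k\xi_+$ wherever $y>0$. Comparison with the heat equation gives $\sup_{s\le t}u_i(s)\le Z_i$, where $Z_i\ge0$ depends only on the noise and $\langle Z_i^4\rangle\le Ct^8$.

For the second, suppose that $D(0)\le0$ and that, for $|j|<R$ and $s\le t$,

$$\dot D_j\le\nabla^2D_j+\lambda D_j\quad\text{wherever }D_j>0. \tag{10}$$

The random walk generated by $\nabla^2$ makes $R$ steps by time $t$ with probability at most $e^{4dt-R}$. Hence $D_0(s)$ is at most $e^{(\lambda+4d)t-R}$ times the largest value of $D_+$ on the boundary $|j|=R$. We take $R=\lceil T^{-K-3}\rceil$ and $\lambda=T^{-2}$, and call $\{|j|\le R,\ s\le t\}$ the box.

It now suffices to find a process $U$, built from the noise and the swept disorder, with two properties on an event of probability at least $1-T^{8K}$:

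- $D=u-U$ satisfies $D(0)\le0$ and Eq. (10).
- In the box, $U\le w(7t)+1$ and $|U|$ is bounded by a power of $1/T$.

Indeed, we may also require $Z_j\le e^{R/2}$ on the boundary, at a negligible cost in probability, and then $D_0\le1$. We set $e_0=2$ on this event and $e_0=Z_0$ otherwise. The Cauchy–Schwarz inequality gives $\langle e_0^2\rangle\le4+Ct^4T^{4K}\le C$.

For scalloped disorder take $a^2=K'T\ln(1/T)$, $\delta=2ka$, $W(s)=w(1+s)$ and

$$U=W-2a+\xi .$$

Since $w(1)\ge f(1-e^{-k})/k$, we have $U(0)\ge0$. The gaps between cusps have exponential tails. So for large $K'$, with the required probability, $|\xi|\le a$ and $|F(W)|\le1/T$ throughout the box. Subtracting the equations of motion gives

$$\dot D\le(\nabla^2-k)D+k[N(u)-N(W)],\qquad u\le W+D-a .$$

If $D\le a$, the bracket is nonpositive. If $D>a$, then $N(u)\le W+D$, so the last term is at most $kD+|F(W)|\le kD+D/(Ta)$. Equation (10) holds in both cases.

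For smooth disorder, a construction of this kind would cost a force of order $\sqrt T$, far larger than $\delta_T$. To do better we use the fact that an interface moving forward can be strongly unstable only where it is already moving fast. Let $W(s)=w(7s)$, let $p=\dot w(7s)\ge0$ be the local speed, and let $H(s)=-\nabla^2-F'(W)$ be the Hessian of the energy $E$ at force $f+\delta$. We claim that every summable $\eta\ge0$ satisfies

$$\eta\cdot H\eta\ge-2\sum_jp_j\eta_j-\frac M3\sum_j\eta_j^3. \tag{11}$$

The reason is a one-sided minimality property, analogous to that of mean-convex curvature flow [15]. By truncation we may take $\eta$ finitely supported. Extend $w$ to negative times by $w_j(t')=t'$, where the force is positive. As $t'$ increases from $-\infty$ to $7s$, the configuration $\max\{W-\eta,\,w(t')\}$ moves from $W-\eta$ to $W$.

A site of this configuration moves only while it coincides with $w_j(t')$. Its neighbors are then at least as advanced as in $w(t')$, so the force on it is nonnegative. The energy therefore does not increase along the path, and Taylor's formula gives

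$$0\le E(W-\eta)-E(W)\le p\cdot\eta+\tfrac12\eta\cdot H\eta+\tfrac M6\sum_j\eta_j^3 .$$

This is Eq. (11).

Now set $Ma^3=K'T\ln(1/T)$ and $m_j=2p_j+Ma^2$. Define $\rho\ge0$ and $\Xi$, both initially zero, by

$$\dot\rho=-A\rho+m,\qquad d\Xi=-A\Xi\,ds+\sqrt{2T}\,dB,\qquad A=H+16M\,\mathrm{diag}(\rho). \tag{12}$$

The first equation is logistic and has a bounded solution on $[0,t]$. It does not involve the noise, so $\Xi$ is Gaussian for fixed disorder. The central estimate is

$$\operatorname{Var}\Xi_i(s)\le\frac{T}{Ma^3}\,[a+\rho_i(s)]^2. \tag{13}$$

To prove it, replace the noise by a deterministic force $h$, summable over sites, with $\int_0^s\|h\|_2^2=2Ma^3$. Solve $\dot\eta=-A\eta-m+h$ from $\eta=0$, and put $r=\|\eta_+\|_2$. The off-diagonal entries of $A$ are nonpositive and $\rho\ge0$, so $\eta_+\cdot A\eta\ge\eta_+\cdot H\eta_+$. When Eq. (11) is applied to $\eta_+$, the terms in $p$ cancel. As long as $r\le a$,

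$$r\dot r\le\frac M3\sum_j(\eta_j)_+^3-Ma^2\sum_j(\eta_j)_++r\|h\|_2\le r\left(\|h\|_2-\tfrac23Ma^2\right),$$

where we used $\sum_j(\eta_j)_+\ge r$. Thus $\dot r\le3\|h\|_2^2/(8Ma^2)$, and $r$ never exceeds $3a/4$.

Let $G_j(s')$ be the Green function of $\partial_s+A$ from $(j,s')$ to $(i,s)$. We have shown that

$$\eta_i(s)=\int_0^s G\cdot h-\rho_i(s)\le a .$$

Choosing $h$ proportional to $G$ yields $2Ma^3\int_0^s\|G\|_2^2\le(a+\rho_i)^2$. Since $\operatorname{Var}\Xi_i(s)=2T\int_0^s\|G\|_2^2$, Eq. (13) follows.

By Eq. (13), $|\Xi_j(s)|$ exceeds $(a+\rho_j)/2$ with probability at most $2T^{K'/8}$. The entries of $A$, $\rho$ and $\dot\rho$ are bounded by a power of $1/T$ that depends only on $K$. We take a union bound over the sites of the box and over a time grid whose mesh is a high power of $T$, and use the Gaussian tail of the oscillations between grid points. For large $K'$, this gives $|\Xi|\le a+\rho$ throughout the box with the required probability.

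We choose $U=W+Y$ with $Y=\Xi-3\rho$, so that $-a-4\rho\le Y\le a-2\rho$. The drift of $U$ is $7p-AY-3m$. The force in Eq. (2), evaluated at $U$, is at most $p-\delta-HY+MY^2/2$. At each site the drift therefore exceeds the force by at least

$$\delta-3Ma^2-M\left(16\rho Y+\tfrac12Y^2\right)\ge\delta-3Ma^2-M(a^2+16a\rho-16\rho^2)\ge\delta-8Ma^2 .$$

With $\delta=8Ma^2=C_K\delta_T$ we obtain $\dot D\le\nabla^2D+F(u)-F(U)$. This implies Eq. (10), because $F'$ is bounded. Also $U(0)=0$ and $U\le W+a$. Equations (8) and (3) are now proved for both kinds of disorder.

We next extend the upper bound to arbitrarily long times, using the statistical tilt symmetry [12]. Divide time into periods of length $t_0=T^{-K}$. Suppose that at the start of a period $u\le\Phi$, where the random field $\Phi\ge0$ is stationary in $i$ and satisfies $\nabla^2\Phi\le\delta_T$. Suppose also that the bulk disorder, measured upward from $\Phi$, has its original law and is independent of $\Phi$. Initially $\Phi=0$.

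Moving the edge of the disorder from 0 to $\Phi_i$ can only increase $F_i$. The drift of $u-\Phi$ is thus at most that of Eq. (2) at force $f+\delta_T$ in a fresh sample. By Eq. (8), throughout the period,

$$u\le\Phi+b,\qquad b=w(7t_0)+e+2,$$

where $w$ is driven by $f+(C_K+1)\delta_T$. The field $b$ is independent of $\Phi$. It depends only on the noise and on swept disorder, so the disorder above $\Phi+b$ is again fresh.

To restore the curvature bound, evolve $\Psi$ from $\Phi+b$ in an auxiliary time by $\dot\Psi=(\nabla^2\Psi-\delta_T)_+$, as in a divisible sandpile [16]. Consider

$$I(\Psi)=\langle\Psi_0\rangle+\frac{\langle|\nabla\Psi|^2\rangle}{2\delta_T}.$$

Stationarity allows a summation by parts, which gives $\dot I=\langle\dot\Psi_0(1-\nabla^2\Psi_0/\delta_T)\rangle\le0$. Hence $\Psi$ increases to a finite limit $\Phi'$ with $\nabla^2\Phi'\le\delta_T$, which serves for the next period. Fatou's lemma gives

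$$I(\Phi')\le I(\Phi+b)=I(\Phi)+I(b),$$

where the equality holds because the two gradients are independent and centered. Iterating, $X(t;f,T)\le\lceil t/t_0\rceil I(b)$. For $t\ge t_0$, Eq. (5) then yields

$$v_t\le C\left[(\Delta+\delta_T)^\beta+t_0^{-\gamma}/\delta_T\right].$$

Since $t_0^{-\gamma}=T^{1+\beta}\le\delta_T^{1+\beta}$, this proves Eq. (6).

We turn to the lower bound (4). The idea is that the noisy interface can repeat every cusp crossing of a more strongly driven noiseless one. Only a few crossings need thermal help, so it can afford to wait at each of them for an unusually large fluctuation. This waiting produces the logarithm. Set

$$\frac1\epsilon=8[d(2d+13)+7],\qquad \Lambda=T^{-\epsilon},\qquad \kappa=k+2d,\qquad a^2=\frac{T\ln\Lambda}{32\kappa},$$

and define the times $\tau=2\Lambda^4$ and $L=2\Lambda^6$. Let $w$ be driven by $f+ka=f+c\delta_T$.

Write $P_s=e^{s(\nabla^2-k)}$ and $Q_s=k\int_0^sP_{s'}\,ds'$. These kernels are nonnegative and satisfy $P_{s+s'}(j)\ge e^{-\kappa s'}P_s(j)$ and $Q_\infty(j)\le e^{-c|j|}$.

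A *jump* $J$ is the passage of $w$ through a cusp $\theta_J$, at site $i_J$ and time $t_J$. It increases $N$ by $\ell_J$. With $\xi$ from Eq. (9), the equations of motion become

$$w_i(t)=\left(\tfrac fk+a\right)(1-e^{-kt})+\sum_{t_J<t}\ell_J\,Q_{t-t_J}(i-i_J), \tag{14}$$

$$u_i(s)=\xi_i(s)+\tfrac fk(1-e^{-ks})+k\int_0^s\sum_jP_{s-s'}(i-j)\,N_j(u_j(s'))\,ds'. \tag{15}$$

A jump is *slow* if the speed of its site just before it is below $T^{1/8}$. A *chain* is a sequence of jumps at increasing times whose successive sites are within distance $\Lambda^2$.

With probability at least $1-e^{-c\Lambda^2}$, the following three properties hold in the region of sites and times bounded by $e^{2\Lambda}$. It suffices to bound each local failure probability by $e^{-c\Lambda^2}$, since a union bound costs only a factor $e^{C\Lambda}$.

(i) *All gaps met by $w$ are at most $\Lambda^2$, and $\dot w\le\Lambda^4$.* The first statement follows from the exponential tail of the gaps, even for $|i|\le e^{3\Lambda}$. For the second, write $\nabla^2w(t)=\int_0^t\nabla^2e^{(t-s)\nabla^2}F(w(s))\,ds$. The kernel has $\ell^1$ norm at most $C/(1+t-s)$, so $|\nabla^2w|\le C\Lambda^3$. More distant sites contribute negligibly, since $|F(w)|\le kw\le Ct$ everywhere.

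(ii) *No chain has more than $\Lambda^2$ slow jumps in any one of the intervals $[0,L],[L,2L],\dots$* Site $i$ explores its Poisson process at speed $\dot w_i$, so its jump rate given the past is at most $\dot w_i$. Fix an interval and a starting site. The mean number of chains of $q$ jumps, all at speeds at most $\Lambda^4$, is then at most $(C\Lambda^{2d+4}L)^q/q!$. For $q=\lceil\Lambda^{2d+11}\rceil$ this is below $2^{-q}$.

During one interval, a chain therefore stays within distance $\Lambda^{2d+13}$ of its starting site. The number of slow jumps within that distance is dominated by a Poisson variable of mean $CT^{1/8}\Lambda^{d(2d+13)+6}=C/\Lambda$. It exceeds $\Lambda^2$ with probability below $e^{-\Lambda^2}$.

(iii) *The field $\xi_i$ stays below $\Lambda^2\sqrt T$ in modulus, varies by at most $a$ over any time $T^{1/3}$, and reaches $3a$ in every time interval of length $\tau$.* The first two statements are Gaussian tail bounds. For the third, sample the field at multiples $s$ of $\Lambda$. At a given site, the variables $\xi(s)-P_\Lambda\xi(s-\Lambda)$ are independent centered Gaussians with variance at least $T/2\kappa$.

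A standard Gaussian exceeds $x\ge2$ with probability at least $e^{-x^2}$, so each of these variables exceeds $4a$ with probability at least $1/\Lambda$. The subtracted term has variance at most $Te^{-2k\Lambda}/k$, and is smaller than $a$ in modulus except with negligible probability. An interval of length $\tau$ contains at least $\Lambda^3$ trials, which all fail with probability at most $e^{-\Lambda^2}$.

Assume (i)–(iii). Consider the jumps of site 0 before time $e^\Lambda$, together with all jumps on chains leading to them. By the confinement of chains shown in (ii), they are finite in number and lie well inside the region. Let $n_J$ be the largest number of slow jumps on a chain ending at $J$, counting $J$ itself. Define a schedule

$$S_J=L+2t_J+\tau n_J\le3t_J+2L, \tag{16}$$

where the inequality follows from (ii). We show by induction on $t_J$ that

$$u_{i_J}(s)>\theta_J\qquad\text{for }S_J\le s\le e^{2\Lambda}. \tag{17}$$

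If $\theta_J\le f/2k$, this is immediate from Eq. (15) and (iii). We may therefore assume $\ell_J\ge\min(1,f/2k)$.

Write $i=i_J$. Let $S^*=S_J-\tau$ if $J$ is slow, and $S^*=S_J$ otherwise. For an earlier jump $J'$ put $\sigma=t_J-t_{J'}$. If its site is within $\Lambda^2$ of $i$, the definition of the schedule gives $S^*-S_{J'}\ge2\sigma$. By the induction hypothesis, $J'$ then contributes at least $\ell_{J'}Q_{2\sigma}(i-i_{J'})$ to Eq. (15) for $s\ge S^*$.

The same expression summed over the more distant jumps is at most $Ce^{\Lambda-c\Lambda^2}$, because $w\le Ce^\Lambda$. This error and the transient $(f/k)e^{-kL}$ together are smaller than $a$. Subtracting Eq. (14) at time $t_J$ gives

$$u_i(s)>\theta_J-2a+\mu+\xi_i(s)\qquad(s\ge S^*), \tag{18}$$

where

$$\mu=\left(\tfrac fk+a\right)e^{-kt_J}+\sum_{t_{J'}<t_J}\ell_{J'}\,(Q_{2\sigma}-Q_\sigma)(i-i_{J'})\ge0 .$$

Suppose first that $J$ is not slow. Differentiating Eq. (14) gives

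$$(f+ka)e^{-kt_J}+k\sum_{t_{J'}<t_J}\ell_{J'}P_\sigma(i-i_{J'})\ge T^{1/8}.$$

Put $\sigma_0=T^{1/8}/\Lambda^3$. By (i), the terms with $\sigma<\sigma_0$ include no jump of site $i$ and at most one jump of each other site of the region. They contribute at most $C\Lambda^2\sigma_0<T^{1/8}/2$. The remaining terms satisfy $Q_{2\sigma}-Q_\sigma\ge c\sigma_0P_\sigma$. Hence $\mu\ge cT^{1/4}/\Lambda^3$. This exceeds $2a+\Lambda^2\sqrt T$, so Eq. (18) implies Eq. (17).

Suppose next that $J$ is slow. By (iii) there is a time $s_1\in[S^*,S_J]$ such that $\xi_i\ge2a$ on $[s_1,s_1+T^{1/3}]$. On that interval $u_i>\theta_J$, by Eq. (18). Afterwards, as long as $u_i$ stays above $\theta_J$, the jump $J$ itself adds at least

$$\ell_JQ_{T^{1/3}}(0)\ge cT^{1/3}>2a+\Lambda^2\sqrt T$$

to the right side of Eq. (18). By continuity $u_i$ cannot return to $\theta_J$. This completes the induction.

For $8L\le t\le e^\Lambda$, Eqs. (16) and (17) and property (i) give $u_0(t)\ge w_0(t/4)-\Lambda^2-1$. The exceptional event contributes negligibly to the mean, since always $u_0\ge\xi_0$ and $w_0\le Ce^\Lambda$. For $t<8L$, the right side of Eq. (4) is negative and the left side is not. This proves Eq. (4). Combined with Eq. (5), it gives

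$$v_t\ge c(\Delta+\delta_T)^\beta-Ct^{-\gamma}-1/(Tt).$$

For $t\ge T^{-K}$ the last two terms are $O(T^\beta)$, which is negligible compared with $\delta_T^\beta$. Equation (7) follows.

We can now return to the scaling form (1). For scalloped disorder and any drive durations in the window of Eq. (7), the two bounds match:

$$v_t\asymp\left[f-f_c+\sqrt{T\ln(1/T)}\,\right]^{\beta}, \tag{19}$$

where $\asymp$ means equality up to constant factors. The window extends beyond every power of $1/T$, and so beyond any relaxation time of a scaling theory at threshold. At $f=f_c$, the exponent $\psi=\lim_{T\to0}\ln v_t/\ln T$ exists and equals $\beta/2$. However, $v_tT^{-\beta/2}$ diverges as $[\ln(1/T)]^{\beta/2}$. Equation (1) thus fails for every choice of $\psi$ and $g$.

For smooth disorder, Eq. (6) gives $v_t\le C[T\ln(1/T)]^{2\beta/3}$ at threshold, both in that window and in the steady state. Any rounding exponent must then satisfy

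$$\left(\frac\psi\beta\right)_{\rm smooth}\ge\frac23>\frac12=\left(\frac\psi\beta\right)_{\rm scalloped}. \tag{20}$$

The two potentials round the transition differently, even if they share all their zero-temperature exponents.

In particular, the ratio $\psi/\beta=0.6$ used in Ref. [3] is not the asymptotic value for either potential. This does not contradict the measurements, which cover a finite temperature range, whereas our results concern $T\to0$. The shape of the fitted curve survives once the variables are changed. With $x=(\Delta/\delta_T)^\beta$, Eq. (19) reads $v_t/\delta_T^\beta\asymp(1+x^{1/\beta})^\beta$, which belongs to the family fitted in Ref. [3]. Bounds up to constants do not determine the parameters $n$ and $x_0$.

To summarize, we have bounded the thermal rounding of a disordered elastic interface by its zero-temperature response, in every dimension. Given the athermal behavior (5), smooth pinning obeys $\psi\ge2\beta/3$, and scalloped pinning obeys the law (19), with $\psi=\beta/2$ and an explicit logarithm. No single scaling function of the form (1) describes both. Two questions remain open: a matching lower bound for smooth disorder, and the extension of Eq. (7) from stretched-exponential durations to $t=\infty$.

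---

[1] D. S. Fisher, Phys. Rep. **301**, 113 (1998).

[2] D. S. Fisher, Phys. Rev. B **31**, 1396 (1985).

[3] R. Diaz Pardo, W. Savero Torres, A. B. Kolton, S. Bustingorry, and V. Jeudy, arXiv:1611.08701.

[4] S. Bustingorry, A. B. Kolton, and T. Giamarchi, EPL **81**, 26005 (2008); Phys. Rev. E **85**, 021144 (2012).

[5] A. A. Middleton, Phys. Rev. B **45**, 9465 (1992).

[6] E. A. Jagla, arXiv:1604.05537.

[7] V. H. Purrello, J. L. Iguain, A. B. Kolton, and E. A. Jagla, Phys. Rev. E **96**, 022112 (2017).

[8] A. B. Kolton and E. A. Jagla, arXiv:2008.00534.

[9] J. Chattoraj, C. Caroli, and A. Lemaître, Phys. Rev. Lett. **105**, 266001 (2010).

[10] M. Popović, T. W. J. de Geus, W. Ji, and M. Wyart, arXiv:2009.04963.

[11] T. W. J. de Geus, A. Rosso, and M. Wyart, arXiv:2401.09830; G. Russo, E. E. Ferrero, A. B. Kolton, A. Rosso, and D. Vandembroucq, arXiv:2604.17600.

[12] O. Narayan and D. S. Fisher, Phys. Rev. B **46**, 11520 (1992); **48**, 7030 (1993).

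[13] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[14] E. E. Ferrero, S. Bustingorry, and A. B. Kolton, Phys. Rev. E **87**, 032122 (2013).

[15] B. White, J. Amer. Math. Soc. **13**, 665 (2000).

[16] L. Levine and Y. Peres, Potential Anal. **30**, 1 (2009).
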